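\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\F}_p}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Degrees of isogenies over quadratic fields: a square root bound in the discriminant}
\author{Claude}
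\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a quadratic field of discriminant $D$ which is not imaginary of class number one. We prove that if an elliptic curve over $K$ has an isogeny of prime degree $p\neq|D|$, then $p\ll_\eps|D|^{1/2+\eps}$. The constant is effective, and the same bound holds whenever the mod $p$ representation is not absolutely irreducible. The bounds in the literature are exponential in the class number and the regulator.
\end{abstract}

\section{Introduction}

\noindent An elliptic curve over a number field $K$ with a $K$-rational isogeny of prime degree $p$ gives a non-cuspidal $K$-point of $X_0(p)$. For $K=\Q$, Mazur \cite{Mazur} showed that this forces $p\leq163$. If $K$ is allowed to grow but the $j$-invariant stays rational, the possible degrees were found by Vukorepa \cite{Vukorepa} for quadratic fields and by Novak \cite{Novak} for fields of odd prime degree. Their proofs rest on what is known about Galois images over $\Q$, which gives no information once the $j$-invariant is irrational.

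Here we place no condition on the $j$-invariant and consider the first case beyond $\Q$.

\begin{question}
Let $K$ be a quadratic field of discriminant $D$. In terms of $D$, how large can the prime degree of an isogeny of elliptic curves over $K$ be?
\end{question}

\begin{remark}
The nine imaginary quadratic fields of class number one have to be left out. Over such a field, a curve with CM by $\OK$ has a $p$-isogeny for every split prime $p$. CM curves over the other fields are not excluded from our results.
\end{remark}

For every other quadratic field, Momose \cite[Theorem B]{Momose} proved that only finitely many primes occur. His theorem is not effective. Building on David \cite{David} and on Larson and Vaintrob \cite{LV}, Banwait \cite{Banwait} gave explicit bounds under the generalized Riemann hypothesis. These bounds are exponential in the class number and the regulator of $K$, so in general they are exponential in a power of $|D|$. They have been turned into complete lists for particular fields \cite{Banwait, BNP}. For non-split Cartan images over a fixed imaginary quadratic field, see Florit \cite{Florit}.

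We say that a prime $p$ is \emph{reducible for $K$} if there is an elliptic curve $E/K$ such that $E[p]\otimes\Fb$ is a reducible representation of $G_K$. This covers curves with a $p$-isogeny, and also curves whose mod $p$ image lies in a non-split Cartan subgroup. Our main result is the following.

\begin{theorem}\label{main}
For every $\eps>0$ there is an effectively computable constant $C(\eps)$ with the following property. Let $K$ be a quadratic field of discriminant $D$ which is not imaginary of class number one, and let $p$ be reducible for $K$. Then
$$p\leq C(\eps)\,|D|^{1/2+\eps}\qquad\text{or}\qquad p=|D|.$$
\end{theorem}

In particular, $p\ll|D|$ always holds. Read in the other direction, the theorem says that rational points on two well-known families of modular curves can only give rise to quadratic fields of large discriminant.

\begin{corollary}\label{cor}
Let $p$ be a prime and let $K$ be a quadratic field of discriminant $D$. Suppose that one of the following holds:
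\begin{itemize}
\item $K$ is the field of definition of a lift to $X_0(p)$ of a non-cuspidal rational point of $X_0^+(p)$;
\item there is an elliptic curve over $\Q$ whose mod $p$ image lies in the normalizer of a Cartan subgroup, and $K$ is the fixed field of the preimage of the Cartan subgroup.
\end{itemize}
Then $K$ is imaginary of class number one, or $|D|=p$, or $|D|\gg_\eps p^{2-\eps}$.
\end{corollary}

\begin{remark}
One expects a bound which does not depend on $K$ at all, and \emph{we do not prove this}. \c{T}urca\c{s} \cite{Turcas} deduces such a bound for non-CM curves from the weak Bombieri--Lang conjecture. He also reports a December 2026 announcement by Alp\"oge of that conjecture and of an explicit uniform bound, whose proofs had not been released. Such a bound would supersede Theorem \ref{main} for very large $|D|$. Nothing below depends on it.
\end{remark}

\begin{remark}
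As in the work of Mazur and Momose, we compare the isogeny character with the Hasse bound at auxiliary primes. The classical argument takes a few auxiliary primes and raises them to a principal power, and this is the source of the exponential bounds. We use many primes of norm less than $p^2$ and take no powers. Primes in the same ideal class correspond to points of one lattice, and we count the lattice points that are compatible with the Hasse bound.

Two recent results are used. The first is the zero-free half-plane for Dirichlet $L$-functions \cite{QRH}, which supplies the auxiliary primes. The second is a theorem of Banwait and Derickx \cite{BD}, which removes one type of character.
\end{remark}

\section{Isogeny characters}

Throughout, $K$ is a quadratic field of discriminant $D$ and $\Delta=|D|$. We write $\gamma'$ for the conjugate of $\gamma\in K$, and $\|\gamma\|=\max(|\gamma|,|\gamma'|)$. All implied constants are effective and depend at most on $\eps$.

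Let $p>25$ be reducible for $K$, and let $E/K$ be a corresponding curve. The constituents of $E[p]\otimes\Fb$ are two characters $\lambda$ and $\chi/\lambda$, where $\chi$ is the mod $p$ cyclotomic character. Either $\lambda$ takes values in $\F_p^*$, or it does not and $\chi/\lambda=\lambda^p$. Put $\varsigma=-1$ in the first case and $\varsigma=1$ in the second.

The character $\mu=\lambda^{12}$ is trivial on complex conjugations. It is unramified outside $p$, by the theory of the Tate curve at primes of potentially multiplicative reduction, and because at the other primes every element of inertia acts with order dividing $12$ (see \cite[\S5.6]{Serre}). Using arithmetic Frobenius elements, we regard $\mu$ as a character of the group of ideals prime to $p$.

The material in this section is standard; compare \cite{Momose, David, LV}.

\subsection{Primes of degree one}

Let $\ell\neq p$ be a prime which splits in $K$, and let $\fl\mid\ell$. Choose any Frobenius element at $\fl$, and let $x_\fl$ be the value of $\lambda$ on it. Then $x_\fl^{12}=\mu(\fl)$.

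\begin{lemma}\label{local}
If $E$ has potentially multiplicative reduction at $\fl$, then $x_\fl\in\{\pm1,\pm\ell\}$. Otherwise there is an integer $t_\fl$ with
$$|t_\fl|\leq2\sqrt\ell,\qquad x_\fl+\ell/x_\fl=t_\fl\ \text{ in }\Fb.$$
In the second case, if $\left(\frac{-\ell}{p}\right)=\varsigma$, then $p\nmid t_\fl$.
\end{lemma}

\begin{proof}
The first statement follows from the Tate uniformization, and the second from \cite[Theorem 3]{ST}. Suppose that $p\mid t_\fl$, so that $x_\fl^2=-\ell$. If $\varsigma=-1$, then $x_\fl\in\F_p$ and $-\ell$ is a square modulo $p$. If $\varsigma=1$, then $x_\fl^p=\ell/x_\fl=-x_\fl$. Hence $x_\fl\notin\F_p$ and $-\ell$ is not a square modulo $p$.
\end{proof}

\subsection{The signature}

Fix a ring homomorphism $\iota:\OK\to\Fb$ and put $\iota'(\gamma)=\iota(\gamma')$. We have $\iota=\iota'$ if and only if $p\mid D$.

\begin{lemma}\label{signature}
There are integers $0\leq a,b\leq12$ such that
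\begin{equation}\label{eq:sig}
\mu((\gamma))=\iota(\gamma)^a\,\iota'(\gamma)^b
\end{equation}
for all $\gamma\in\OK$ prime to $p$.
\end{lemma}

\begin{proof}
Let $v\mid p$ have ramification index $e_v$. The curve $E$ becomes semistable over a totally ramified extension $M/K_v$ of degree $e\in\{1,2,3,4,6\}$. Let $\psi$ be a fundamental character of level two of $M$, and let $\Psi$ be the one of $K_v$ which restricts to $\psi^e$. By \cite[Corollaire 3.4.4]{Raynaud} in the case of good reduction, and by the Tate uniformization otherwise, $\lambda$ restricts to $\psi^{c_1+pc_2}$ on the inertia group of $M$, with $0\leq c_i\leq ee_v$.

On the inertia group of $K_v$ we have $\lambda=\Psi^r$ for some $r$. Then $er\equiv c_1+pc_2\pmod{p^2-1}$, so on this group
$$\mu=\Psi^{a_1+pa_2},\qquad a_i=12c_i/e\in[0,12e_v].$$
If the residue field of $v$ is $\F_p$, then this character equals its own $p$-th power, because it extends to the decomposition group. This gives $p+1\mid a_1-a_2$, and hence $a_1=a_2$. Formula \eqref{eq:sig} now follows from class field theory. When $p$ is ramified, we write the single exponent $a_1\leq24$ as $a+b$.
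\end{proof}

\begin{lemma}\label{type1}
There is an absolute constant $p_1$ such that $0<a+b<24$ whenever $p>p_1$.
\end{lemma}

\begin{proof}
Replacing $\lambda$ by $\chi/\lambda$ replaces $(a,b)$ by $(12-a,12-b)$. So it is enough to exclude $a=b=0$, in which case $\mu$ is unramified everywhere.

If $\varsigma=1$, then $\chi^{12}=\mu^{p+1}$ is unramified above $p$. This is impossible, since the image of inertia under $\chi$ has order at least $(p-1)/2>12$.

If $\varsigma=-1$, then $E$ or a curve $p$-isogenous to it has a $K$-rational $p$-isogeny with character $\lambda$, so of signature $(0,0)$. By \cite[Theorem 1.4]{BD}, the primes for which this happens over some quadratic field form an explicit finite set.
\end{proof}

\begin{definition}
We say that $\lambda$ has \emph{CM signature} if, after possibly interchanging $\iota$ and $\iota'$, we have $\mu((\gamma))=\iota(\gamma)^{12}$ for all $\gamma\in\OK$ prime to $p$.
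\end{definition}

In Section \ref{sec:sig} we show that $\lambda$ has CM signature as soon as $p$ is large and exceeds $\Delta^{1/2+\eps}$. In Section \ref{sec:cm} we rule this out.

\section{Auxiliary primes and lattice points}

\subsection{Counting primes}

We use the following form of the quasi-Riemann hypothesis.

\begin{theorem}[{\cite{QRH}}]\label{qrh}
No Dirichlet $L$-function has a zero in the half-plane $\operatorname{Re}s>7/8$.
\end{theorem}

Let $\mathcal P(L)$ be the set of prime ideals of $K$ which lie over a split prime $\ell\neq p$ with $L/2<\ell\leq L$. Let $\mathcal P^*(L)$ be the subset on which $\left(\frac{-\ell}p\right)=\varsigma$.

\begin{lemma}\label{primes}
Let $L$ be larger than a suitable absolute constant.
\begin{enumerate}
\item If $L\geq(\log\Delta)^{20}$, then $|\mathcal P(L)|\gg L/\log L$.
\item If $\Delta\neq p$ and $L\geq(\log p\Delta)^{20}$, then $|\mathcal P^*(L)|\gg L/\log L$.
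\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{qrh} and the explicit formula \cite[Chapters 19 and 20]{Davenport}, every non-principal character $\psi$ modulo $M$ satisfies
$$\sum_{\ell\leq L}\psi(\ell)\log\ell\ll L^{7/8}\log^2(ML).$$
For (1), apply this to $\left(\frac D\cdot\right)$. For (2), apply it also to $\left(\frac\cdot p\right)$ and to the product of these two characters, which is non-principal because $\Delta\neq p$. Both claims then follow from the prime number theorem.
\end{proof}

\subsection{Small elements of prime ideals}\label{sec:attach}

An integral ideal is \emph{primitive} if it is not divisible by any rational integer greater than $1$. A primitive ideal of norm $n$ has a $\Z$-basis of the form $n$, $\omega=(m+\sqrt D)/2$. The number of ideals of norm $n$ is at most the number of divisors of $n$, so for $Z\geq2$ we have
\begin{equation}\label{eq:ideals}
\sum_{N\fa\leq Z}1\ll Z\log Z,\qquad\sum_{N\fa\leq Z}\frac1{N\fa}\ll\log^2Z.
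\end{equation}

Given $L$, put
$$R=L^{1/2}\Delta^{1/4}.$$
Let $\fl\in\mathcal P(L)$ have norm $\ell$. By Minkowski's theorem, $\fl$ contains a non-zero element $\gamma_\fl$ with $\|\gamma_\fl\|\leq\ell^{1/2}\Delta^{1/4}\leq R$. We fix such an element which is a primitive vector of the lattice $\fl$. Then
$$(\gamma_\fl)=\fl\fa,\qquad\fa\text{ primitive},\qquad N\fa\leq\Delta^{1/2},$$
and we say that $\fl$ is \emph{attached} to $\fa$. Writing $n=N\fa$, and $s_\fl=\pm1$ for the sign of the norm of $\gamma_\fl$, we have
\begin{equation}\label{eq:norm}
\ell=s_\fl\,\gamma_\fl\gamma_\fl'/n.
\end{equation}
If $\fl_1\neq\fl_2$ are attached to the same $\fa$, then $\gamma_{\fl_1}$ and $\gamma_{\fl_2}$ are linearly independent over $\Q$. Indeed, $\fl_1\fl_2^{-1}$ is not generated by a rational number.

We will always have $p>\Delta^{1/2}$, so $\fa$ and $\gamma_\fl$ are prime to $p$. By \eqref{eq:sig},
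\begin{equation}\label{eq:x}
x_\fl^{12}=\mu(\fa)^{-1}\,\iota(\gamma_\fl)^a\,\iota'(\gamma_\fl)^b.
\end{equation}

\subsection{Two counting lemmas}

\begin{lemma}\label{lines}
Let $\fc$ be a non-zero integral ideal, and let $B\geq2$ and $Y\geq1$. The non-zero elements $\nu\in\fc$ with
$$\|\nu\|\leq B,\qquad|\nu\nu'|\leq Y\Delta^{1/2}N\fc$$
lie on $O(Y\log B)$ lines $\Q\nu$.
\end{lemma}

\begin{proof}
The lattice $\fc\subset K\otimes\R$ has covolume $\asymp\Delta^{1/2}N\fc$. If $K$ is imaginary, the elements in question lie in a disc whose area is $O(Y)$ times the covolume. If $K$ is real, they satisfy $B^{-1}\leq|\nu|\leq B$. Splitting this range dyadically, we cover them by $O(\log B)$ rectangles centred at the origin, each of area $O(Y)$ times the covolume. In any such disc or rectangle, either all lattice points are collinear or there are $O(Y)$ of them.
\end{proof}

\begin{lemma}\label{curve}
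Let $\mathcal C$ be an irreducible plane curve over $\Fb$ of degree at most $48$ which is not a line, and let $p$ be large. Let $I$ and $J$ be real intervals of lengths $U\geq1$ and $V$, with $1\leq V<p$. The number of integer points of $I\times J$ whose reduction lies on $\mathcal C$ is
$$\ll\frac{UV}p+\Bigl(1+\frac Up\Bigr)p^{1/2}\log^2p.$$
\end{lemma}

\begin{proof}
By cutting $I$ into pieces we may assume that $U<p$. If $\mathcal C$ is not defined over $\F_p$, it has $O(1)$ points over $\F_p$ by B\'ezout's theorem. Otherwise it has $O(p)$ such points. Since $\mathcal C$ is not a line, the function $ru+r't$ is non-constant on $\mathcal C$ for every non-zero pair $(r,r')\in\F_p^2$. Therefore \cite[Theorem 6]{Bombieri} gives
$$\sum_{(u,t)\in\mathcal C(\F_p)}e^{2\pi i(ru+r't)/p}\ll p^{1/2}.$$
The claim follows by expanding the indicator functions of $I$ and $J$ in Fourier series modulo $p$. Each expansion has coefficients of total absolute value $O(\log p)$.
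\end{proof}

\section{Determining the signature}\label{sec:sig}

From now on, $0<\eps\leq1/2$ is fixed and we assume that
\begin{equation}\label{eq:assume}
p\geq\Delta^{1/2+\eps},\qquad p\neq\Delta.
\end{equation}

\begin{proposition}\label{A}
If $p$ is sufficiently large in terms of $\eps$, then $\lambda$ has CM signature.
\end{proposition}

Take $L=p^{2-\eps/2}$. We will show that if $\lambda$ does not have CM signature, then $\mathcal P^*(L)$ is smaller than Lemma \ref{primes} allows.

\subsection{Arranging the primes in rows}

Let $\fl\in\mathcal P^*(L)$ be attached to $\fa=\Z n+\Z\omega$, and write
$$\gamma_\fl=un+v\omega,\qquad u,v\in\Z.$$
We call $(\fa,v,s_\fl)$ the \emph{row} of $\fl$. The prime $\fl$ is determined by its row together with $u$.

Since $\gamma_\fl-\gamma_\fl'=v\sqrt D$, we have $|v|\leq2R\Delta^{-1/2}<p$. Also $v\neq0$. Otherwise $\gamma_\fl$ would be a rational integer, the conjugate of $\fl$ would divide $\fa$, and we would get $L/2<\ell\leq\Delta^{1/2}<p$. Thus $p\nmid v$. Within a row, the inequality $|\gamma_\fl+\gamma_\fl'|\leq2R$ confines $u$ to an interval of length $U=2R/n\geq1$. By \eqref{eq:ideals},
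\begin{equation}\label{eq:rows}
\sum_{\text{rows}}1\ll R\log p,\qquad\sum_{\text{rows}}U\ll R^2\Delta^{-1/2}\log^2p=L\log^2p.
\end{equation}

Fix a row $(\fa,v,s)$, and define polynomials in $\Fb[u]$ by
$$g=nu+v\,\iota(\omega),\qquad g'=nu+v\,\iota'(\omega),\qquad Q=s\,gg'/n,\qquad G=\mu(\fa)^{-1}g^ag'^b.$$
The polynomials $g$ and $g'$ have degree one. They are equal if $p\mid D$, and they are not proportional if $p\nmid D$. By \eqref{eq:norm} and \eqref{eq:x}, every prime $\fl$ in the row satisfies
\begin{equation}\label{eq:row}
Q(u)=\ell\neq0,\qquad G(u)=x_\fl^{12}.
\end{equation}

\subsection{Counting the primes in a row}

Let $P$ be the integer polynomial with $P(x+y,xy)=x^{12}+y^{12}$. Consider the plane curve
$$\mathcal Z:\quad G(u)^2-G(u)\,P(t,Q(u))+Q(u)^{12}=0$$
in the variables $(u,t)$. It has degree at most $48$. Its equation says that the polynomials $X^2-tX+Q$ and $X^{12}-G$ have a common root.

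\begin{lemma}\label{linear}
Suppose that $\lambda$ does not have CM signature. Then every line contained in $\mathcal Z$ is either $t=0$, or of the form $u=u_0$ with $Q(u_0)=0$.
\end{lemma}

\begin{proof}
The coefficient of $t^{12}$ in the equation of $\mathcal Z$ is $-G$. So a line $u=u_0$ in $\mathcal Z$ has $G(u_0)=0$, and then $Q(u_0)=0$.

Any other line is given by $t=t(u)$ with $\deg t\leq1$. Let $x$ be a common root of $X^2-t(u)X+Q$ and $X^{12}-G$ in an algebraic closure of $\Fb(u)$.

Suppose first that $x\notin\Fb(u)$. Then its conjugate is $\zeta x$ for some $\zeta$ with $\zeta^{12}=1$. Since $t(u)=(1+\zeta)x$ lies in $\Fb(u)$, we get $\zeta=-1$ and $t(u)=0$.

Now suppose that $x\in\Fb(u)$. Then $x$ and $t(u)-x$ are polynomials, being integral over $\Fb[u]$. Their product $Q$ has degree two and their sum has degree at most one, so both have degree one. Hence $x$ is a constant multiple of $g$ or of $g'$, and $g^ag'^b$ is a constant multiple of $g^{12}$ or of $g'^{12}$. If $p\nmid D$, this means that $(a,b)$ is $(12,0)$ or $(0,12)$. If $p\mid D$, it means that $a+b=12$. In both cases $\lambda$ has CM signature, contrary to our assumption.
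\end{proof}

\begin{proof}[Proof of Proposition \ref{A}]
Suppose that $\lambda$ does not have CM signature, and fix a row.

If $E$ has potentially multiplicative reduction at a prime $\fl$ in the row, then Lemma \ref{local} and \eqref{eq:row} give $G(u)=1$ or $G(u)=Q(u)^{12}$. By Lemma \ref{type1} we have $0<\deg G<24$, so neither equation holds identically. Hence the row contains $O(1+U/p)$ such primes.

For every other prime $\fl$ in the row, the point $(u,t_\fl)$ reduces to a point of $\mathcal Z$. It satisfies $Q(u)\neq0$, and $p\nmid t_\fl$ by Lemma \ref{local}. By Lemma \ref{linear}, it lies on a component of $\mathcal Z$ which is not a line. Since $|t_\fl|\leq2L^{1/2}$ and $4L^{1/2}<p$, Lemma \ref{curve} shows that the row contains
$$\ll\frac{UL^{1/2}}p+\Bigl(1+\frac Up\Bigr)p^{1/2}\log^2p$$
primes in total. Summing over all rows with \eqref{eq:rows}, we obtain
$$|\mathcal P^*(L)|\ll L\Bigl(\frac{L^{1/2}}p+\frac1{p^{1/2}}+\frac{\Delta^{1/4}p^{1/2}}{L^{1/2}}\Bigr)\log^4p.$$
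By \eqref{eq:assume}, $\Delta^{1/4}\leq p^{1/(2+4\eps)}\leq p^{1/2-\eps/2}$. So each of the three terms in the bracket is at most $p^{-\eps/4}$. For large $p$ this contradicts Lemma \ref{primes}(2).
\end{proof}

\section{Characters with CM signature}\label{sec:cm}

In this section $\mu((\gamma))=\iota(\gamma)^{12}$ for all $\gamma\in\OK$ prime to $p$.

\subsection{Large discriminants}

\begin{proposition}\label{B}
If $\Delta$ is sufficiently large in terms of $\eps$, then \eqref{eq:assume} cannot hold.
\end{proposition}

Assume \eqref{eq:assume}, and let $\Delta$ be large. This time we use much smaller auxiliary primes. Put
$$\eta=\eps/20,\qquad L=\Delta^{1/2+2\eta},\qquad\text{so that}\qquad R=\Delta^{1/2+\eta}.$$
Let $\mathcal S=\mathcal P(L)$ if $p\nmid D$, and $\mathcal S=\mathcal P^*(L)$ if $p\mid D$. In the second case $p\leq\Delta$, so Lemma \ref{primes} applies in both cases and gives
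\begin{equation}\label{eq:S}
|\mathcal S|\gg L/\log\Delta.
\end{equation}

\begin{definition}
A primitive ideal $\fa$ is \emph{rich} if $N\fa\geq\Delta^{1/2-\eta}$ and at least $49$ primes of $\mathcal S$ are attached to $\fa$.
\end{definition}

\begin{lemma}\label{many}
The number of rich ideals is $\gg\Delta^{1/2}/\log^2\Delta$.
\end{lemma}

\begin{proof}
If $\fl$ is attached to $\fa$, then $\gamma_\fl\in\fa$ and $|\gamma_\fl\gamma_\fl'|\leq L\,N\fa=\Delta^{2\eta}\Delta^{1/2}N\fa$. Different primes give different lines. By Lemma \ref{lines}, there are $O(\Delta^{2\eta}\log\Delta)$ primes attached to each $\fa$.

By \eqref{eq:ideals}, the ideals of norm less than $\Delta^{1/2-\eta}$ account for $O(\Delta^{1/2+\eta}\log^2\Delta)$ primes. The ideals with at most $48$ attached primes account for $O(\Delta^{1/2}\log\Delta)$ primes. Both numbers are negligible compared with \eqref{eq:S}. So $\gg L/\log\Delta$ primes are attached to rich ideals, and the claim follows.
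\end{proof}

Next we show that a rich ideal lies in a class which contains an ideal whose norm satisfies a strong congruence condition.

\begin{lemma}\label{congruence}
Let $\fa$ be rich. There are a non-zero element $\nu\in\fa$ and an integer $q$ with
$$\|\nu\|\leq\Delta,\qquad 0<|q|\leq2\Delta^{3\eta},$$
such that the integral ideal $\fb=(\nu)\fa^{-1}$ satisfies
$$N\fb\leq16\Delta^{1+5\eta},\qquad N\fb\equiv\pm q^2D\pmod p.$$
\end{lemma}

\begin{proof}
Let $n=N\fa$. We first bound the number of primes attached to $\fa$ at which $E$ has potentially multiplicative reduction. For such a prime, $x_\fl^{12}$ equals $1$ or $\ell^{12}$. By \eqref{eq:norm} and \eqref{eq:x}, this means that
$$\iota(\gamma_\fl)^{12}=\mu(\fa)\qquad\text{or}\qquad\iota'(\gamma_\fl)^{12}=n^{12}/\mu(\fa).$$
Both $\iota$ and $\iota'$ are injective on $\{\gamma\in\fa:\|\gamma\|\leq R\}$. Indeed, a non-zero element of $\fa$ in the kernel of either map has norm at least $pn\geq\Delta^{1+19\eta}>4R^2$ in absolute value. So there are at most $24$ such primes.

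This leaves at least $25$ attached primes of potentially good reduction. For each of them, $x_\fl/\iota(\gamma_\fl)$ is a twelfth root of $\mu(\fa)^{-1}$ and $s_\fl=\pm1$. Hence two of them, $\fl_1$ and $\fl_2$, have the same ratio $c=x_\fl/\iota(\gamma_\fl)$ and the same sign $s$. Write $\gamma_i=\gamma_{\fl_i}$ and $t_i=t_{\fl_i}$. By Lemma \ref{local} and \eqref{eq:norm},
\begin{equation}\label{eq:t}
t_i=c\,\iota(\gamma_i)+\frac s{cn}\,\iota'(\gamma_i)\quad\text{in }\Fb,\qquad i=1,2.
\end{equation}

The elements $\gamma_1,\gamma_2\in\fa$ are linearly independent, so
$$\gamma_1\gamma_2'-\gamma_2\gamma_1'=qn\sqrt D$$
for a non-zero integer $q$. It satisfies $|q|\leq2R^2/(n\Delta^{1/2})\leq2\Delta^{3\eta}<p$. Now put
$$\nu=t_1\gamma_2-t_2\gamma_1\in\fa.$$
Substituting \eqref{eq:t}, we find
$$\iota(\nu)=-\frac{sq}c\,\iota(\sqrt D),\qquad\iota'(\nu)=cqn\,\iota(\sqrt D).$$
Therefore the integer $\nu\nu'/n$ satisfies
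\begin{equation}\label{eq:F}
\nu\nu'/n\equiv-sq^2D\pmod p.
\end{equation}

We check that $\nu\neq0$. If $p\nmid D$, this follows from \eqref{eq:F}. If $p\mid D$, then $\fl_1\in\mathcal P^*(L)$, so $t_1\neq0$ by Lemma \ref{local}, and we use the independence of $\gamma_1$ and $\gamma_2$.

Finally, $\|\nu\|\leq4L^{1/2}R=4\Delta^{3/4+2\eta}\leq\Delta$, and so $N\fb=|\nu\nu'|/n\leq16\Delta^{1+5\eta}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{B}]
We count rich ideals by means of Lemma \ref{congruence}. There are $O(\Delta^{3\eta})$ choices for $q$. Since $p\geq\Delta^{1/2+20\eta}$, each of them leaves
$$O(\Delta^{1+5\eta}/p+1)=O(\Delta^{1/2-15\eta})$$
choices for $N\fb$. By the divisor bound, each norm leaves $O(\Delta^\eta)$ choices for $\fb$.

Given $\fb$, the element $\nu$ lies in $\fb$ and satisfies $\|\nu\|\leq\Delta$ and $|\nu\nu'|=N\fa\,N\fb\leq\Delta^{1/2}N\fb$. By Lemma \ref{lines} there are $O(\log\Delta)$ choices for the line $\Q\nu$. This line and $\fb$ determine $\fa=(\nu)\fb^{-1}$ up to a rational multiple. As $\fa$ is primitive, they determine it completely.

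Altogether there are $O(\Delta^{1/2-11\eta}\log\Delta)$ rich ideals. For large $\Delta$ this contradicts Lemma \ref{many}.
\end{proof}

\subsection{Bounded discriminants}

Finitely many fields remain. For these we recall the argument of Momose \cite{Momose}.

\begin{lemma}\label{bounded}
Suppose that $K$ is not imaginary of class number one. Then $p$ is bounded effectively in terms of $K$.
\end{lemma}

\begin{proof}
Suppose that $K$ is real, with fundamental unit $\theta$. Then $\iota(\theta)^{12}=\mu((\theta))=1$, so $p$ divides the norm of the non-zero number $\theta^{12}-1$.

Suppose that $K$ is imaginary with class number $h>1$. Fix a non-principal prime $\fl$ over a split prime $\ell$, and write $\fl^h=(\gamma)$. We may assume that $p\neq\ell$. By Lemma \ref{local}, $x_\fl$ is the image, under an extension of $\iota$, of a root $\alpha$ of $X^2-tX+\ell$ for some integer $t$ with $|t|\leq\ell+1$. Since $x_\fl^{12h}=\iota(\gamma)^{12}$, the prime $p$ divides the norm of $\alpha^{12h}-\gamma^{12}$.

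There are finitely many such numbers, and none of them is zero. Indeed, $\gamma^{12}$ is irrational because $\fl$ differs from its conjugate. So $\alpha^{12h}=\gamma^{12}$ would give $\Q(\alpha)=K$ and $(\alpha)=\fl$, whereas $\fl$ is not principal.
\end{proof}

\subsection{Conclusion}

It is enough to prove Theorem \ref{main} for $\eps\leq1/2$. Let $p\neq\Delta$ be reducible for $K$, and suppose that $p\geq\Delta^{1/2+\eps}$. By Proposition \ref{A}, either $p$ is bounded in terms of $\eps$ or $\lambda$ has CM signature. In the second case $\Delta$ is bounded in terms of $\eps$ by Proposition \ref{B}, and then so is $p$ by Lemma \ref{bounded}. All of these bounds are effective. This proves Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor}]
A non-cuspidal point of $X_0(p)(K)$ is represented by an elliptic curve over $K$ with a $K$-rational $p$-isogeny \cite[VI.3.2]{DR}. In the second case of the corollary, the mod $p$ image over $K$ lies in a Cartan subgroup. So in both cases $p$ is reducible for $K$, and Theorem \ref{main} applies.
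\end{proof}

\begin{remark}
The hypothesis $p\neq|D|$ is used only in Lemma \ref{primes}(2). When $p=|D|$, the symbol $\left(\frac{-\ell}p\right)$ is constant on split primes, and it may equal $-\varsigma$. In that case our argument does not exclude $t_\fl=0$ at all the auxiliary primes.
\end{remark}

\end{document}
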